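\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\edge}[2]{\langle v_{#1},v_{#2}\rangle}

\begin{document}

\title{A Short Proof for Double and Triple Node-Erasure-Correcting Codes over Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code over graphs keeps one symbol on each edge of a complete graph with self-loops, and has to restore the edges that are lost when some of the nodes fail. Yohananov, Efron, and Yaakobi proved that if the number of nodes is a prime $n\geq5$ and $2$ is primitive in $\Z_n$, then three families of parity constraints define a binary code that corrects three node failures, with redundancy at most one bit above the Singleton bound. We give a short, self-contained proof of this theorem. One linear combination of the constraints cancels two of the failed nodes, and determines the self-loop of the third together with all its edges to the surviving nodes. The same step gives their double-node theorem with its decoder. It also yields binary codes of every length $n$ that correct $\rho$ node failures with redundancy at most $\rho n-\rho+1$.
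\end{abstract}

\section{Introduction}\label{sec:intro}

In neural networks, associative memories, and some distributed storage systems, information belongs to pairs of units. Yohananov and Yaakobi~\cite{YY} modeled such systems by \emph{codes over graphs}, whose codewords are labelings of the edges of a complete undirected graph with $n$ nodes and with self-loops. When a node fails, all the edges that touch it are erased. A code that recovers from any $\rho$ such failures is \emph{$\rho$-node-erasure-correcting}, and the Singleton bound requires it to have at least $\rho n-\binom{\rho}{2}$ redundancy symbols.

This bound is attained over fields of size at least $n-1$~\cite{YY}. Over the binary field, the symmetric rank-metric codes of Schmidt~\cite{S10} give redundancy $\rho n$ for odd $n>2\rho$. Yohananov, Efron, and Yaakobi~\cite{YEY} used parity constraints on neighborhoods and diagonals to obtain a double-node code $\cC_2$ that meets the bound, and a triple-node code $\cC_3$ that misses it by at most one bit. The correctness of $\cC_3$, for primes $n\geq 5$ such that $2$ is primitive in $\Z_n$, is their main theorem. Codes for a number of failures proportional to $n$ were studied later in~\cite{KPS,CCS}.

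The proof in~\cite{YEY} starts with three coupled polynomial congruences, which also involve the six labels inside the failed triple. One appendix eliminates two of the unknown polynomials, and another shows by an inductive parity count that one of the self-loops is zero. A quadratic equation is then factored, and the theorem is reduced to the double-node case.

Recently, Zabokritskiy (Yohananov)~\cite[Sec.~3.1]{Z} gave a more conceptual argument, which is the closest to the present one. It views a graph as a quadratic form $P$, and expresses the diagonal constraints through values of $P$ and of its polar form at vectors of roots of unity. After a change of variables, a codeword supported on the edges of three nodes is decomposed as $P=Y_aL_a+Y_bL_b$, where $L_a,L_b$ are unknown linear forms. These are described by one parameter at each nonzero frequency, and the parameters are linked wherever a $3\times3$ determinant is nonzero. As the decomposition is not unique, a last step identifies the parameters that represent the zero graph. This analysis applies to diagonals of other slopes as well, and gives the exact nullity of each erasure pattern.

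In this paper we show that the failed nodes can be treated one at a time, so that no coupled system has to be solved. We give the edge $\edge{k}{\ell}$ the weight $f(\omega^k)f(\omega^\ell)$, where $\omega$ is a root of unity and $f$ is a quadratic polynomial. The weighted sum of the labels of every codeword is zero. If $f$ vanishes at two failed nodes, then the only erased edges left in the sum belong to the third, and their weights are linearly independent. Self-loops need no separate treatment, and the proof uses no elimination, decomposition, or determinant.

The ingredients have earlier sources. Lemma~\ref{lem:id} puts into one identity the translation of the constraints used in~\cite{Z}. The factorization in~\eqref{eq:factor} has a counterpart near the end of the proof in~\cite{YEY}. Canceling erasures by a locator polynomial is classical for BCH codes~\cite{F}, array codes~\cite{BR}, and rank-metric codes~\cite{G}. The simplification comes from applying the locator to \emph{both} ends of each edge.

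Section~\ref{sec:defs} sets the notation and proves the identity. Section~\ref{sec:two} treats $\cC_2$ and its decoding. Section~\ref{sec:three} proves the main theorem, and relies on Section~\ref{sec:defs} alone. Section~\ref{sec:all} extends the argument to every length, and Section~\ref{sec:conc} gives a summary.

\section{Definitions and Preliminaries}\label{sec:defs}

We keep the notation of~\cite{YEY}. Let $[n]=\{0,1,\ldots,n-1\}$. A \textbf{\textit{graph}} $G$ on the nodes $v_0,\ldots,v_{n-1}$ assigns a label $e_{k,\ell}=e_{\ell,k}\in\F_2$ to each of the $\binom{n+1}{2}$ unordered edges $\edge{k}{\ell}$, where $k=\ell$ is allowed. A \textbf{\textit{code over graphs}} of length $n$ is, in this paper, an $\F_2$-linear space $\cC$ of such graphs. Its \textbf{\textit{redundancy}} is $r=\binom{n+1}{2}-\dim\cC$.

A set $W$ of nodes is a \textbf{\textit{vertex cover}} of $G$ if it meets every edge whose label is nonzero. Two codewords agree on the edges that survive the failure of $W$ exactly when $W$ is a vertex cover of their difference. Hence, for $\rho\leq n$, a code is $\rho$-node-erasure-correcting if and only if no nonzero codeword has a vertex cover of $\rho$ nodes. In such a code $\binom{n-\rho+1}{2}$ labels determine the codeword, which gives the Singleton bound
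\begin{equation}\label{eq:singleton}
r\geq\rho n-\binom{\rho}{2}.
\end{equation}
The code is \textbf{\textit{optimal}} if equality holds.

For $h,m,s\in[n]$, the neighborhoods and the diagonals of slopes one and two are the edge sets
\begin{align*}
S_h&=\{\edge{h}{\ell}\mid \ell\neq h\},\\
D_m&=\{\edge{k}{\ell}\mid k+\ell\equiv m \pmod n\},\\
T_s&=\{\edge{k}{\ell}\mid k+2\ell\equiv s\pmod n,\ k\neq\ell\}.
\end{align*}
Subscripts are read modulo $n$, and $\pi(E)$ denotes the sum of the labels on an edge set $E$. The self-loop $\edge{k}{k}$ lies only in $D_{2k}$. An edge $\edge{k}{\ell}$ with $k\neq\ell$ lies in exactly five of the sets, namely
\begin{equation}\label{eq:five}
D_{k+\ell},\quad S_k,\quad S_\ell,\quad T_{k+2\ell},\quad T_{2k+\ell}.
\end{equation}
In particular, every graph satisfies
\begin{equation}\label{eq:dep}
\sum_{h\in[n]}\pi(S_h)=0,\qquad \sum_{s\in[n]}\pi(T_s)=0.
\end{equation}

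The following identity is the source of all the equations that we use for $\cC_2$ and $\cC_3$.

\begin{lemma}\label{lem:id}
Let $R$ be a commutative ring of characteristic two, let $\omega\in R$ satisfy $\omega^n=1$, and let $f(X)=f_0+f_1X+f_2X^2\in R[X]$. Then for every graph,
\begin{align*}
\sum_{k\leq\ell}e_{k,\ell}&f(\omega^k)f(\omega^\ell)\\
={}&\sum_{m\in[n]}\pi(D_m)\big(f_0^2+f_1^2\omega^m+f_2^2\omega^{2m}\big)\\
&+f_0\sum_{h\in[n]}\pi(S_h)\big(f_1\omega^h+f_2\omega^{2h}\big)\\
&+f_1f_2\sum_{s\in[n]}\pi(T_s)\,\omega^s.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Multiplying out gives
\begin{align*}
f(\omega^k)f(\omega^\ell)={}&f_0^2+f_1^2\omega^{k+\ell}+f_2^2\omega^{2(k+\ell)}\\
&+f_0f_1(\omega^k+\omega^\ell)+f_0f_2(\omega^{2k}+\omega^{2\ell})\\
&+f_1f_2(\omega^{k+2\ell}+\omega^{2k+\ell}).
\end{align*}
For $k\neq\ell$, this is the coefficient of $e_{k,\ell}$ on the right-hand side of the lemma, by~\eqref{eq:five}. For $k=\ell$, the last two lines vanish and the first is the contribution of $D_{2k}$.
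\end{IEEEproof}

The primitivity of $2$ will enter only through the next standard fact.

\begin{claim}\label{cl:indep}
Let $n$ be an odd prime such that $2$ is primitive in $\Z_n$, let $\omega\in\F_{2^{n-1}}$ have order $n$, and let $b\in[n]$. Then the elements $\omega^\ell+\omega^b$, $\ell\in[n]\setminus\{b\}$, are linearly independent over $\F_2$.
\end{claim}
\begin{IEEEproof}
Suppose that $g(x)=\sum_{\ell\in I}(x^\ell+x^b)$ vanishes at $\omega$, where $I\subseteq[n]\setminus\{b\}$. By squaring, it vanishes at all the $n-1$ distinct elements $\omega^{2^t}$, and also $g(1)=0$. Since $\deg g<n$, we get $g=0$, so $I$ is empty.
\end{IEEEproof}

\section{Double-Node-Erasure-Correcting Codes and Their Decoding}\label{sec:two}

We first show the method on two failures, where the locator polynomial is linear.

\begin{construction}[\cite{YEY}]
For an odd prime $n$, the code $\cC_2$ consists of all graphs such that $\pi(S_h)=\pi(D_m)=0$ for all $h,m\in[n]$.
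\end{construction}

By~\eqref{eq:dep}, its redundancy is at most $2n-1$, which is the bound~\eqref{eq:singleton} for $\rho=2$. It therefore suffices to give a decoder.\footnote{The statement in~\cite{YEY} also allows $n=2$. This case has to be excluded, since the graph whose nonzero edges are the two self-loops then satisfies all the constraints.}

\begin{theorem}[\cite{YEY}]\label{th:two}
For every odd prime $n$, the code $\cC_2$ corrects any two node failures and is optimal. It can be decoded in time $O(n^2)$.
\end{theorem}
\begin{IEEEproof}
Let $v_a,v_b$ be the failed nodes. Apply Lemma~\ref{lem:id} in the ring $\cR_n=\F_2[x]/(x^n-1)$, with $\omega=x$ and $f(X)=X+x^b$. The right-hand side is zero for a codeword, since $f_2=0$. On the left-hand side the edges of $v_b$ have weight zero. Thus $(x^a+x^b)g(x)=p(x)$ in $\cR_n$, where
\begin{align*}
g(x)&=\sum_{\ell\neq b}e_{a,\ell}(x^\ell+x^b),\\
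p(x)&=\sum_{\substack{k\leq\ell\\ k,\ell\notin\{a,b\}}}e_{k,\ell}(x^k+x^b)(x^\ell+x^b).
\end{align*}
The polynomial $p(x)$ is computed from the surviving edges in time $O(n^2)$. Comparing coefficients gives $g_{m-a}+g_{m-b}=p_m$ for all $m$. As $a-b$ generates $\Z_n$, each choice of $g_0$ determines all the coefficients in $O(n)$ steps. The two resulting vectors are complementary and $n$ is odd, so only one of them satisfies $g(1)=0$. We thus obtain $e_{a,\ell}=g_\ell$ for all $\ell\neq b$. Exchanging $a$ and $b$ gives $e_{b,\ell}$ for all $\ell\neq a$, and then $e_{a,b}$ is the only unknown label in $D_{a+b}$.
\end{IEEEproof}

\section{Triple-Node-Erasure-Correcting Codes}\label{sec:three}

The constraints on the diagonals of slope two allow a locator polynomial of degree two.

\begin{construction}[\cite{YEY}]
For a prime $n\geq5$ such that $2$ is primitive in $\Z_n$, the code $\cC_3$ consists of all graphs such that
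\[
\pi(S_h)=\pi(D_m)=\pi(T_s)=0\quad\text{for all }h,m,s\in[n].
\]
\end{construction}

By~\eqref{eq:dep}, its redundancy is at most $3n-2$, while the bound~\eqref{eq:singleton} for $\rho=3$ is $3n-3$. This gives the second assertion of the main theorem, and we now prove the first.

\begin{theorem}[\cite{YEY}]\label{th:three}
Let $n\geq5$ be a prime such that $2$ is primitive in $\Z_n$. Then $\cC_3$ corrects any three node failures, and its redundancy exceeds the Singleton bound by at most one bit.
\end{theorem}
\begin{IEEEproof}
Let $G\in\cC_3$ have the vertex cover $\{v_a,v_b,v_c\}$, where $a,b,c$ are distinct. We show that $G$ is zero. Take $\omega\in\F_{2^{n-1}}$ of order $n$, and apply Lemma~\ref{lem:id} with
\[
f(X)=(X+\omega^b)(X+\omega^c).
\]
The right-hand side is zero since $G\in\cC_3$. On the left-hand side, the edges of $v_b$ and $v_c$ have weight zero, and every other nonzero edge meets $v_a$. Dividing by $f(\omega^a)\neq0$, we get
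\begin{equation}\label{eq:row}
\sum_{\ell\neq b,c}e_{a,\ell}f(\omega^\ell)=0.
\end{equation}
Put $\beta_\ell=\omega^\ell+\omega^b$ and $y=\sum_{\ell\neq b,c}e_{a,\ell}\beta_\ell$. Since $f(\omega^\ell)=\beta_\ell^2+\beta_c\beta_\ell$, the labels are binary, and squaring is additive, \eqref{eq:row} reads
\begin{equation}\label{eq:factor}
y(y+\beta_c)=0.
\end{equation}
By Claim~\ref{cl:indep}, the $\beta_\ell$ with $\ell\neq b$ are linearly independent. Hence $y\neq\beta_c$, so $y=0$, and so $e_{a,\ell}=0$ for all $\ell\neq b,c$, including $\ell=a$.

The same holds with $b$ or $c$ in the role of $a$. Thus only $e_{a,b}$, $e_{a,c}$, and $e_{b,c}$ can be nonzero. They lie in three different diagonals $D_{a+b}$, $D_{a+c}$, and $D_{b+c}$, each of parity zero, so they vanish as well.
\end{IEEEproof}

\begin{example}
Let $n=5$, so that $\omega^4=1+\omega+\omega^2+\omega^3$, and suppose that $v_0,v_1,v_2$ fail. The locator $f(X)=(X+1)(X+\omega)$ of $v_0,v_1$ takes the values $1$, $1+\omega+\omega^2$, $\omega^2$ at $\omega^2,\omega^3,\omega^4$. By Lemma~\ref{lem:id}, every codeword satisfies
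\begin{multline*}
e_{2,2}+e_{2,3}(1+\omega+\omega^2)+e_{2,4}\,\omega^2\\
=e_{3,3}(\omega+\omega^3)+e_{3,4}(1+\omega)+e_{4,4}\,\omega^4.
\end{multline*}
The right-hand side involves only surviving edges. Comparing the coefficients of $1,\omega,\omega^2,\omega^3$ gives $e_{2,2}=e_{4,4}$, $e_{2,3}=e_{3,4}$, and $e_{2,4}=e_{3,4}+e_{4,4}$.
\end{example}

\section{Node-Erasure-Correcting Codes of Every Length}\label{sec:all}

The roots of unity served to turn sparse binary constraints into equations over a field. If we impose such equations directly, the same argument works for every length and any number of failures, although the constraints need no longer be sparse.

The redundancy $\rho n-\rho+1$ below was obtained in~\cite{Z} for $\rho\leq(n+1)/2$ when $n$ is an odd prime and $2$ is primitive in $\Z_n$, and for $\rho=3$ at further prime lengths. That paper also builds, for all $2\leq\rho\leq n$, a matrix with $\rho(n-1)$ rows that corrects the erased edges other than self-loops. For general $\rho$ we compare only with the statements of these results, and make no claim about how their proofs relate to ours. Related spaces of quadratic forms appear as the elliptic codes of Schmidt~\cite{S20}.

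Let $z_0=0$, and let $z_1,\ldots,z_{n-1}$ be a basis of $\F_{2^{n-1}}$ over $\F_2$. No nonempty set of an even number of these $n$ elements has sum zero. Hence, as in Claim~\ref{cl:indep}, for each $b$ the elements $z_\ell+z_b$, $\ell\neq b$, are linearly independent.

\begin{construction}\label{con:all}
For $2\leq\rho\leq n$, the code $\cC_{n,\rho}$ consists of all graphs such that
\begin{equation}\label{eq:all}
\sum_{k\leq\ell}e_{k,\ell}F(z_k,z_\ell)=0
\end{equation}
whenever $F(X,Y)$ is one of the polynomials
\[
1,\quad X+Y,\quad XY,\quad XY^{2^t}+X^{2^t}Y\ \ (1\leq t\leq\rho-2).
\]
\end{construction}

The first polynomial gives one binary constraint, and each of the other $\rho$ gives $n-1$. The redundancy is therefore at most $\rho(n-1)+1$.

\begin{theorem}\label{th:all}
For all $2\leq\rho\leq n$, the binary code $\cC_{n,\rho}$ corrects any $\rho$ node failures and has redundancy at most $\rho n-\rho+1$.
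\end{theorem}
\begin{IEEEproof}
Let $W$ be the index set of a smallest vertex cover of a nonzero codeword, and suppose that $|W|\leq\rho$. Pick $a\in W$ and put $U=W\setminus\{a\}$. If $U$ is empty, then $F=X+Y$ gives $e_{a,\ell}=0$ for all $\ell\neq a$, and $F=1$ gives $e_{a,a}=0$, a contradiction.

Otherwise, pick $b\in U$. Let $B$ be the $\F_2$-span of the $z_c+z_b$ with $c\in U$, so that $\dim B\leq\rho-2$, and let $\phi(X)=\prod_{u\in B}(X+u)$. Adjoining a vector $w$ to a subspace replaces its polynomial $\phi(X)$ by $\phi(X)\phi(X+w)$, which is $\phi(X)^2+\phi(w)\phi(X)$ if $\phi$ is additive. By induction, $\phi$ is a linear combination of $X,X^2,X^4,\ldots,X^{2^{\rho-2}}$. It thus defines an $\F_2$-linear map with kernel $B$. Consequently, $f(X)=\phi(X+z_b)$ vanishes at $z_c$ for all $c\in U$, and its values $f(z_\ell)$, $\ell\notin U$, are linearly independent over $\F_2$.

The product $f(X)f(Y)$ is a linear combination of the polynomials in Construction~\ref{con:all} and their repeated squares. The labels are binary, so~\eqref{eq:all} holds for these squares too, and hence for $f(X)f(Y)$. This gives
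\[
f(z_a)\sum_{\ell\notin U}e_{a,\ell}f(z_\ell)=0.
\]
It follows that $e_{a,\ell}=0$ for all $\ell\notin U$. Then $U$ also indexes a vertex cover, contrary to the choice of $W$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We proved the double-node and triple-node theorems of~\cite{YEY} from one identity, by applying a locator polynomial to both ends of each edge. The same argument gives optimal binary double-node codes for every $n\geq2$, and binary triple-node codes within one bit of the Singleton bound for every $n\geq3$. It does not remove that last bit. Optimal binary triple-node codes are known for $n=5,6,8,10,12$, and the existence of an infinite family is left open in~\cite{Z}.

\end{document}
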